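# Positivity of the Kadison constant without an index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai proved that the twisted Baum–Connes conjecture forces the Kadison constant of $C^*_r(\Gamma,\sigma)$ to be positive, when $\sigma$ has finite order and trivial Dixmier–Douady invariant and $\Gamma$ has finite rational cohomological dimension. His proof rests on the twisted $L^2$-index theorem. We replace that theorem by two explicit isomorphisms of bundles. The resulting proof takes about a page and gives the best possible constant.

## 1. Introduction

Let $\sigma$ be a multiplier on a discrete group $\Gamma$. The algebra $A=C^*_r(\Gamma,\sigma)$ is generated by the unitaries $u_g\delta_h=\sigma(g,h)\delta_{gh}$ on $\ell^2\Gamma$. It has a faithful tracial state $\tau$ with $\tau(u_g)=0$ for $g\neq e$. Its *Kadison constant* is
$$C_\sigma(\Gamma)=\inf\{\tau(P): P\text{ a nonzero projection in }A\otimes\mathcal K\}.$$
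When the Dixmier–Douady invariant $\delta(\sigma)\in H^3(\Gamma;\mathbb Z)$ vanishes, there is a twisted assembly map $\mu_\sigma:K_*(B\Gamma)\to K_*(A)$. For torsion-free $\Gamma$, the twisted Baum–Connes conjecture says that $\mu_\sigma$ is bijective.

Write $v_p$ for the $p$-adic valuation, and put
$$N(q,m)=q^m\prod_{p\mid q,\ p\text{ prime}}p^{\,v_p(m!)}.$$

**Theorem 1.** *Suppose that $H^j(\Gamma;\mathbb Q)=0$ for $j>\ell$, that $\delta(\sigma)=0$ and $[\sigma]^q=1$, and that $\mu_\sigma$ is surjective in degree $0$. Let $m=\lfloor \ell/2\rfloor$. Then $\tau(K_0(A))\subseteq N(q,m)^{-1}\mathbb Z$, and*
$$C_\sigma(\Gamma)\ \ge\ \frac1{N(q,m)}\ \ge\ q^{-\ell}\ \ge\ c_\ell^{-1}q^{-\ell(\ell+1)/2},\qquad c_\ell=\prod_{0\le i<j\le\ell}(2^j-2^i).$$

The last bound is Mathai's main theorem [M2, Theorem B]. As in his quantitative statement and his proof, a "rational" multiplier here means one of finite order. Section 4 shows that this cannot be weakened to $[\sigma]\in H^2(\Gamma;\mathbb Q/\mathbb Z)$.

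The spectral consequence follows exactly as in [M2]. Brüning and Sunada [BS] proved that if $C_\sigma(\Gamma)>0$, then a $(\Gamma,\bar\sigma)$-invariant self-adjoint elliptic operator on a $\Gamma$-covering of a closed manifold has only finitely many spectral gaps in each bounded interval. So Conjecture A of [M2] holds for the pairs in Theorem 1.

### Previous work

The range of the trace was studied for $\mathbb Z^2$ by Rieffel [R], and for cocompact Fuchsian groups in [CHMM, MM]. The best general bound I know of is Mathai's. His proof uses the twisted $L^2$-index theorem of Gromov [G] (see [M1]), which expresses $\tau\circ\mu_\sigma$ as an integral of characteristic forms. He derives this from large-time convergence of heat kernels, the McKean–Singer formula and the local index theorem. He then bounds denominators with the Atiyah–Singer theorem and a Vandermonde determinant.

The later treatment [M3] also uses the local index theorem. Another route to the same trace formula combines the Mishchenko–Fomenko index theorem with Chern–Weil theory for Hilbert module bundles [S, HS]. For $\sigma=1$ the formula is Atiyah's $L^2$-index theorem [A]. That case also has proofs by embedding into acyclic groups [CM] and by a tracial Chern character in Alexander–Spanier cohomology [KP].

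### What is new

We use no index theorem, twisted or untwisted, and no Chern character for bundles of modules. Instead we take tensor powers of the twisted Mishchenko bundle $V$, regarding $V^{\otimes j}$ as a bundle over the algebra $A^{\otimes j}$. There are two observations.

1. Since $V$ is locally trivial of rank one, the trace of the index of $V^{\otimes j}$ is a polynomial in $j$.
2. Since $\sigma^{q+1}=\sigma$, raising $j\geq 1$ by $q$ has the same effect as tensoring with an ordinary line bundle.

The polynomial therefore takes integer values at multiples of $q$, which controls its value at $1$.

Interpolating between powers of a line bundle is Mathai's idea, and the better constant could also be extracted from his trace formula. The new point is that the polynomial can be obtained without that formula. Lemma 2 adapts the classical product of complexes in $K$-theory [ABS]. Lemma 3 uses a twisted form of the comultiplication of $C^*_r\Gamma$; a related use of the comultiplication makes the trace an idempotent in [AAS]. We also show that the constant in Theorem 1 is attained (Proposition 5).

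## 2. Definitions

All tensor products of $C^*$-algebras are minimal, and $A^{\otimes0}=\mathbb C$. A class in $K_0(B\Gamma)$ is represented by a cycle $(M,E,\phi)$. Here $M$ is a closed even-dimensional spin$^c$ manifold, $E$ is a vector bundle on $M$, and $\phi:M\to B\Gamma$ classifies a covering $\widetilde M\to M$. Fix such a cycle, and let $D$ be the Dirac operator with coefficients in $E$.

**The index.** For a unital $C^*$-algebra $B$, a *$B$-bundle* will mean a locally trivial bundle on $M$ of finitely generated free right $B$-modules. Tensoring the transition functions of a $B$-bundle and a $B'$-bundle gives a $B\otimes B'$-bundle. Applying a unital $*$-homomorphism $\alpha:B\to B'$ to the transition functions of a $B$-bundle $W$ gives a $B'$-bundle $\alpha_*W$.

The operator $D$ twisted by $W$ has an index $\operatorname{ind}D_W\in K_0(B)$ [MF]. It is the pairing of $[W]\in K_0(C(M)\otimes B)$ with the $K$-homology class of $D$, so it is additive in $W$ and natural in $B$. For an $A^{\otimes j}$-bundle $W$, put
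$$I(W)=\tau^{\otimes j}(\operatorname{ind}D_W)\in\mathbb R .$$
We use only the following formal properties.

* $I(W)$ depends only on the isomorphism class of $W$, and is additive under direct sums.
* $I(\alpha_*W)=I(W)$ if $\alpha$ preserves the traces.
* On ordinary vector bundles $I$ is a Fredholm index, so it defines a homomorphism $K^0(M)\to\mathbb Z$.

**The assembly map.** The definition of $\mu_\sigma$ in [M2, §2.1] starts from these data:

* a class $c\in H^2(\Gamma;\mathbb R)$ with $e^{2\pi ic}=[\sigma]$;
* a closed $2$-form $\omega$ on $M$ representing $2\pi\phi^*c$ (up to a sign convention), and a primitive $\eta$ of its lift to $\widetilde M$;
* the magnetic translations $T_g$. These lift the deck transformations unitarily to the line bundle $\Lambda=\widetilde M\times\mathbb C$, preserve the connection $d+i\eta$, and satisfy $T_gT_h=\bar\sigma(g,h)T_{gh}$.

The maps $T_g\otimes u_g$ form a genuine action of $\Gamma$ on $\Lambda\otimes A$. The quotient is the *twisted Mishchenko bundle* ([M1]; see [AW, §3]), and
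$$V=(\Lambda\otimes A)/\Gamma,\qquad \mu_\sigma[M,E,\phi]=\operatorname{ind}D_V .$$
In [M2] this index is written as an idempotent on $\widetilde M$. The appendix gives the routine translation.

**The line bundle.** Suppose that $[\sigma]^q=1$, say $\sigma^q=\partial b$. Choose $\beta:\Gamma\to U(1)$ with $\beta^q=b$ and $\beta(e)=1$. Replacing $u_g$ by $\bar\beta(g)u_g$ and $T_g$ by $\beta(g)T_g$ changes none of $A$, $\tau$, $V$. So we may assume that $\sigma^q=1$.

The maps $T_g^{\otimes q}$ then form a genuine action, and
$$L=\Lambda^{\otimes q}/\Gamma$$
is an ordinary line bundle on $M$. It has a connection of curvature $iq\omega$, so
$$c_1(L)=\pm q\,\phi^*c\quad\text{in }H^2(M;\mathbb R).\tag{1}$$

Cover $M$ by open sets $U_1,\dots,U_r$ over which $\widetilde M$ has sections. These sections trivialize $V$ and $L$. On an overlap, two sections differ by a locally constant $g\in\Gamma$, and $T_g$ contributes a phase $z(x)\in U(1)$. Thus
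$$V\text{ has transition functions }z\,u_g,\qquad L\text{ has transition functions }z^q.\tag{2}$$

## 3. The proof

For integers $j,k\ge0$ put
$$f(j,k)=I(V^{\otimes j}\otimes L^{\otimes k}).$$
We want to control $f(1,0)=\tau(\mu_\sigma[M,E,\phi])$, and we know that each $f(0,k)$ is an integer.

**Lemma 2.** *For each $k$, the function $j\mapsto f(j,k)$ on $\{0,1,2,\dots\}$ is a polynomial.*

*Proof.* Let $\underline A=M\times A$. Grade $W=\underline A\oplus V$ by $\varepsilon=1\oplus(-1)$. Choose isomorphisms $\theta_a:\underline A|_{U_a}\to V|_{U_a}$, and smooth real functions $\rho_a$ supported in $U_a$ with $\sum_a\rho_a^2=1$. Then
$$F_a=\rho_a\begin{pmatrix}0&\theta_a^{-1}\\ \theta_a&0\end{pmatrix},$$
extended by zero, is an odd endomorphism of $W$ with $F_a^2=\rho_a^2$. On the $A^{\otimes r}$-bundle $W^{\otimes r}$ put
$$F=\sum_{a=1}^r\varepsilon^{\otimes(a-1)}\otimes F_a\otimes1^{\otimes(r-a)}.$$
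The summands are odd and anticommute, so $F^2=\sum_a\rho_a^2=1$. Hence $F$ is an isomorphism from the even part of $W^{\otimes r}$ to the odd part:
$$\bigoplus_{|S|\text{ even}}V_S\ \cong\bigoplus_{|S|\text{ odd}}V_S.\tag{3}$$
Here $S\subseteq\{1,\dots,r\}$, and $V_S$ is the tensor product with $V$ in the positions of $S$ and $\underline A$ elsewhere.

The bundle $V_S$ is obtained from $V^{\otimes|S|}$ by the trace-preserving map $A^{\otimes|S|}\to A^{\otimes r}$ that inserts $1$ in the other positions. So tensoring (3) with $V^{\otimes j}\otimes L^{\otimes k}$ and applying $I$ gives
$$\sum_{s=0}^r(-1)^s\binom rs f(j+s,k)=0\qquad(j\ge0).$$
A sequence whose $r$-th difference vanishes is a polynomial. ∎

**Lemma 3.** *$f(j+q,k)=f(j,k+1)$ for all $j,k\ge0$.*

*Proof.* Put $w_g=u_g^{\otimes(q+1)}$. Since $\sigma^{q+1}=\sigma$, we have $w_gw_h=\sigma(g,h)w_{gh}$. Up to phases, the $w_g$ permute the standard basis of $\ell^2(\Gamma^{q+1})$ freely. For each basis vector $\xi$, the isometry $\delta_h\mapsto w_h\xi$ intertwines $u_g$ with $w_g$. Thus $w$ is a direct sum of copies of $u$, and $u_g\mapsto w_g$ extends to a $*$-homomorphism
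$$\Delta:A\to A^{\otimes(q+1)}.$$
It preserves the traces because $\tau(u_g)^{q+1}=\tau(u_g)$. Moreover
$$(zu_g)^{\otimes(q+1)}=\Delta(zu_g\cdot z^q).$$
By (2), this says that
$$V^{\otimes(q+1)}\cong\Delta_*(V\otimes L).\tag{4}$$
For $j\ge1$, tensor (4) with $V^{\otimes(j-1)}\otimes L^{\otimes k}$ and apply $I$. Since $\Delta\otimes\mathrm{id}$ preserves the traces, this proves the lemma for $j\ge1$. Both sides are polynomials in $j$ by Lemma 2, so the identity holds for $j=0$ as well. ∎

**Proof of Theorem 1.** Put $n_i=I\big(([L]-1)^i\big)\in\mathbb Z$. Since $2m+2>\ell$, we have $H^{2m+2}(\Gamma;\mathbb R)=0$. So $c_1(L)^{m+1}$ vanishes rationally, by (1). For $i>m$ the class $([L]-1)^i$ therefore has zero Chern character. The kernel of the Chern character on $K^0(M)$ is torsion [AH], so $n_i=0$ for $i>m$.

Let $P$ be the polynomial with $P(j)=f(j,0)$. For every integer $k\ge0$, applying Lemma 3 $k$ times gives
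$$P(qk)=f(0,k)=I(L^{\otimes k})=\sum_{i=0}^m\binom ki n_i .$$
The two ends are polynomials in $k$, so they also agree at $k=1/q$:
$$\boxed{\ \tau(\mu_\sigma[M,E,\phi])=\sum_{i=0}^m\binom{1/q}{i}\,n_i .\ }\tag{5}$$

It remains to read off the denominator of
$$\binom{1/q}{i}=\frac{\prod_{a=0}^{i-1}(1-aq)}{q^i\,i!}.$$
A prime $p$ dividing $q$ does not divide this numerator. If $p\nmid q$, then $1/q$ is a $p$-adic limit of integers, so $\binom{1/q}{i}$ is a $p$-adic integer. Hence the denominator in lowest terms is exactly $N(q,i)$, which divides $N(q,m)$ for $i\le m$.

As $\mu_\sigma$ is surjective, (5) gives $\tau(K_0(A))\subseteq N(q,m)^{-1}\mathbb Z$. A nonzero projection has positive trace by faithfulness, so its trace is at least $1/N(q,m)$. Finally, $v_p(m!)\le m$ gives
$$N(q,m)\le q^{2m}\le q^\ell\le c_\ell\, q^{\ell(\ell+1)/2}.\qquad∎$$

**Remarks.** (a) Inside the proof in [M2], the letter $\ell$ denotes half the cohomological dimension. Theorem 1 covers that stronger reading too. For $m\ge1$ we have $v_p(m!)\le m-1$, so $N(q,m)$ divides $q^{2m-1}$, and $2m-1\le m(m+1)/2$.

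(b) Take $\sigma=1$, $q=1$, $\eta=0$ and the ordinary translations, so that $L$ is trivial. Lemma 3 then gives $I(V)=\operatorname{ind}D$. So the two lemmas also prove Atiyah's $L^2$-index theorem, in its $K$-theoretic form.

## 4. The theorem is sharp

Nothing in this section is used in the proof of Theorem 1.

The introduction of [M2] calls $\sigma$ rational if $[\sigma]\in H^2(\Gamma;\mathbb Q/\mathbb Z)$. The proof there then takes an integer $q$ with $qc$ integral, which amounts to $[\sigma]^q=1$. Since $H^2(\Gamma;U(1))=\operatorname{Hom}(H_2(\Gamma;\mathbb Z),U(1))$, the two conditions agree whenever $H_2(\Gamma;\mathbb Z)$ is finitely generated, for example when $\Gamma$ is finitely presented. In general, positivity fails under the weaker condition.

**Example 4.** Let $\Gamma=\mathbb Q^2$ and $\sigma(x,y)=e^{2\pi i x_1y_2}$. The group is torsion-free and has rational cohomological dimension $2$. It is amenable, so it satisfies the twisted Baum–Connes conjecture [HK; M2, §2.1]. The multiplier is the exponential of a $\mathbb Q$-valued cocycle, so $\delta(\sigma)=0$ and $[\sigma]\in H^2(\Gamma;\mathbb Q/\mathbb Z)$.

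For each $n\geq2$, the unitaries $u_{(1/n,0)}$ and $u_{(0,1)}$ generate the rotation algebra of angle $1/n$ with its canonical trace. This contains a Rieffel projection of trace $1/n$ [R]. Hence $C_\sigma(\Gamma)=0$.

**Proposition 5.** *For all $q\ge2$ and $m\ge1$ there is a pair $(\Gamma,\sigma)$ satisfying the hypotheses of Theorem 1 with $\ell=2m$, such that $\Gamma$ is torsion-free, $\mu_\sigma$ is bijective, and $C_\sigma(\Gamma)=1/N(q,m)$.*

*Proof.* By Leary's theorem [L, Theorem A], there are a finite locally CAT(0) cube complex $Y$ and a map $t:Y\to\mathbb{CP}^m$ inducing an isomorphism on integral homology. It then induces an isomorphism on $K$-homology too.

Let $\Gamma=\pi_1Y*F_\infty$, so that $B\Gamma$ is the wedge of $Y$ with countably many circles. This group is torsion-free and has rational cohomological dimension $2m$. It has the Haagerup property [NR], so its twisted assembly maps are bijective [HK; M2, §2.1].

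Choose a normalized integral cocycle on $\pi_1Y$ representing the pullback of a generator of $H^2(\mathbb{CP}^m;\mathbb Z)$. Let $a$ be its pullback under the retraction $\Gamma\to\pi_1Y$. Put $\sigma=e^{2\pi ia/q}$ and $c=[a]/q$.

By (1), for every cycle over $Y$ the bundle $L$ has the same rational Chern class as the pullback of $H$, where $H$ is $\mathcal O(1)$ or $\mathcal O(-1)$ according to the sign convention. The classes $([H]-1)^i$, $0\le i\le m$, form a basis of $K^0(\mathbb{CP}^m)$, and $K_0(\mathbb{CP}^m)$ is the dual lattice. So some cycle over $Y$ has $n_m=1$ and $n_i=0$ for $i<m$. By (5), its image in $K_0(A)$ has trace $\binom{1/q}{m}$, whose denominator is exactly $N(q,m)$. Since $\tau(1)=1$, some class in $K_0(A)$ has trace $1/N(q,m)$.

Dykema and Rørdam [DR] proved the following. In a reduced free product with respect to faithful traces, in which infinitely many factors contain a unitary of trace zero, every $K_0$-class of positive trace is the class of a projection. This applies to $A$, which is the reduced free product of $C^*_r(\pi_1Y,\sigma)$ with infinitely many copies of $C^*_r(\mathbb Z)$. So $A\otimes\mathcal K$ contains a projection of trace $1/N(q,m)$. ∎

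## Appendix: the two descriptions of $\mu_\sigma$

In [M2], $\mu_\sigma[M,E,\phi]$ is written as $[e_t(\widetilde D)]-[E_0]$. Here $\widetilde D$ is the lift of $D$ to $\widetilde M$ coupled to $d+i\eta$, $e_t$ is the Wassermann idempotent, and $E_0=\operatorname{diag}(0,1)$. We check that this class is $\operatorname{ind}D_V$.

Give $V$ the connection induced by $d+i\eta$. Let $\mathcal E$ be the Hilbert $A$-module of $L^2$-sections of $\mathcal S\otimes E\otimes V$, where $\mathcal S$ is the spinor bundle. Then $\mathcal E\otimes_A\ell^2\Gamma$ consists of the sections of $\widetilde{\mathcal S}\otimes\widetilde E\otimes\Lambda\otimes\ell^2\Gamma$ that are invariant under all $T_g\otimes u_g$ and square-integrable over a fundamental domain. The map
$$s\longmapsto\sum_{g\in\Gamma}T_gs\otimes\delta_g$$
is a unitary from $L^2(\widetilde M;\widetilde{\mathcal S}\otimes\widetilde E\otimes\Lambda)$ onto this space. Its inverse takes the coefficient of $\delta_e$.

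This unitary identifies the algebra $A\otimes\mathcal K$ of [M2] with the compact operators on $\mathcal E$, which act faithfully on $\mathcal E\otimes_A\ell^2\Gamma$. It carries $\widetilde D$ to $D_V\otimes1$, because $\widetilde D$ commutes with the $T_g$. Hence it carries $e_t(\widetilde D)$ to $e_t(D_V)\otimes 1$. The class $[e_t(D_V)]-[E_0]$ is the standard representative of $\operatorname{ind}D_V$.
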